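\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bx}{\boldsymbol{x}}

\title{A Short Proof That Dictators Are the Most Informative\\
Pair of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\bX,\bY)$ consist of $n$ independent copies of a pair $(X,Y)$ of
correlated uniform signs. Pichler, Piantanida and Matz showed that
$\I(f(\bX);g(\bY))\le \I(X;Y)$ for all Boolean functions $f$ and $g$.
We give a short, self-contained proof of this theorem and of its equality
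case. The main step bounds the mutual information of two bits in terms of
their correlation coefficient and their marginals, by a single application
of Taylor's formula.
\end{abstract}

\section{Introduction and Main Results}

Let $X$ and $Y$ each be uniform on $\{-1,1\}$, with
$\rho:=\E[XY]\in[-1,1]$, and let $(\bX,\bY)$ consist of $n$ independent
copies of $(X,Y)$. Logarithms are natural, so mutual information
$\I(\cdot\,;\cdot)$ is measured in nats. Kumar and Courtade \cite{KC,CK}
conjectured that every $f\colon\{-1,1\}^n\to\{-1,1\}$ satisfies
\begin{equation}\label{eq:CK}
  \I\big(f(\bX);\bY\big)\le \I(X;Y),
\end{equation}
a bound attained by the dictator functions $\chi_i(\bx):=x_i$. They also
asked about the weaker statement in which $\bY$ is reduced to one bit as
well. That question was studied in \cite{AGKN} and settled by Pichler,
Piantanida and Matz \cite{PPM}.

\begin{theorem}[\cite{PPM}]\label{thm:main}
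For every $n\ge1$, every $\rho\in[-1,1]$ and all
$f,g\colon\{-1,1\}^n\to\{-1,1\}$,
\begin{equation}\label{eq:main}
  \I\big(f(\bX);g(\bY)\big)\le \I(X;Y).
\end{equation}
\end{theorem}

The proof in \cite{PPM} combines a brief Fourier estimate with an entropy
inequality in three parameters, and most of the work lies in the latter.
It involves locating the roots of a cubic, a change of variables in two
parameters, a second convexity argument and a final one-variable
minimization.

Several stronger results that imply Theorem~\ref{thm:main} appeared in
2026. Inequality \eqref{eq:CK} itself was proved in
\cite{CGJ,KT,MB,OAI,KS}. Guo \cite{Guo} proved a conjecture of \cite{AGKN}
on binary pairs by analyzing the maximizers of mutual information under a
constraint on the strong data processing constant. Durcik, Fraccaroli and
Roos \cite{DFR} proved a Hellinger version of \eqref{eq:main} with computer
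assistance. These arguments address harder problems, and to our knowledge
\cite{PPM} has remained the shortest route to Theorem~\ref{thm:main}.

Our proof relies on none of these results. We keep two ideas from
\cite{PPM}: the Fourier estimate, which we rederive as \eqref{eq:fourier},
and the use of second derivatives along a segment of joint laws with fixed
marginals. Our contribution is Lemma~\ref{lem:main}, which takes the place
of their entropy inequality and is proved by integrating one pointwise
bound. The maximizers can be read off from the same argument.

\begin{proposition}[\cite{PPM}]\label{pro:unique}
Let $0<|\rho|<1$. The two sides of \eqref{eq:main} agree exactly when
$f,g\in\{\chi_i,-\chi_i\}$ for a common index $i$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We have $\I(X;Y)=\phi(|\rho|)$, where
\[
  \phi(t):=\frac{1+t}{2}\log(1+t)+\frac{1-t}{2}\log(1-t),
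  \qquad 0\le t\le1,
\]
and $0\log0:=0$. Note that $\phi(0)=\phi'(0)=0$ and
$\phi''(t)=1/(1-t^2)$, so $\phi'(t)\ge t$ on $[0,1)$.

We first parametrize the law of an arbitrary pair $(U,V)$ of nonconstant
$\{-1,1\}$-valued random variables. Put $a:=\Prob\{U=1\}$,
$b:=\Prob\{V=1\}$, $\bar a:=1-a$, $\bar b:=1-b$, and
\[
  \sigma:=\sqrt{a\bar a b\bar b},\qquad
  w:=\frac{ab}{\sigma},\qquad
  m:=\frac{\min\{a\bar b,\bar a b\}}{\sigma},\qquad
  r:=\frac{\Prob\{U=V=1\}-ab}{\sigma}.
\]
Here $r$ is the correlation coefficient of $U$ and $V$, while $\sigma$, $w$
and $m$ depend only on the marginals. Since
$(ab)(\bar a\bar b)=(a\bar b)(\bar a b)=\sigma^2$, we have $0<m\le1$, and
the product of the marginals has masses $\sigma w$, $\sigma/w$ on the
diagonal and $\sigma m$, $\sigma/m$ off it. The joint law arises by adding
$\sigma r$ to the first two masses and subtracting it from the last two.
Its masses are therefore the entries of $p(r)$, where
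\begin{equation}\label{eq:table}
  p(t):=\sigma\cdot\big(w+t,\ w^{-1}+t,\ m-t,\ m^{-1}-t\big).
\end{equation}
The third mass is nonnegative, which gives the classical fact that
\emph{every pair with these marginals has correlation at most $m$}.

Now take $U=f(\bX)$ and $V=g(\bY)$. We may assume that $f$ and $g$ are
nonconstant, since otherwise $\I(U;V)=0$. Replacing $\bY$ by $-\bY$ and $g$
by $\bx\mapsto g(-\bx)$ if necessary, we arrange that $\rho\ge0$. Then,
replacing $g$ by $-g$ if necessary, we arrange that $r\ge0$.

Let $u$ and $v$ be $f$ and $g$ standardized to mean $0$ and variance $1$.
Expand them as $u=\sum_S\hat u_S\chi_S$ and $v=\sum_S\hat v_S\chi_S$ in the
orthonormal basis $\chi_S(\bx):=\prod_{i\in S}x_i$. The sums run over
nonempty $S\subseteq\{1,\dots,n\}$, and
$\sum_S\hat u_S^2=\sum_S\hat v_S^2=1$. By independence of the coordinates,
$\E[\chi_S(\bX)\chi_T(\bY)]$ equals $\rho^{|S|}$ if $S=T$ and $0$
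otherwise. Hence $r=\sum_S\rho^{|S|}\hat u_S\hat v_S$, and
\begin{equation}\label{eq:fourier}
  r=\frac\rho2\sum_S\hat u_S\hat v_S
    +\sum_S\Big(\rho^{|S|}-\frac\rho2\Big)\hat u_S\hat v_S
  \le\frac\rho2\,m+\frac\rho2 .
\end{equation}
Indeed, the first sum is at most $m$ because it is the correlation of
$(f(\bX),g(\bX))$, a pair with the same marginals as $(U,V)$. The second is
at most $\rho/2$ by the Cauchy--Schwarz inequality, because
$0\le\rho^{|S|}\le\rho$. Rearranging \eqref{eq:fourier} gives
\begin{equation}\label{eq:slack}
  \rho-r\ \ge\ r\,\frac{1-m}{1+m}\ \ge\ 0 .
\end{equation}

The same factor $(1-m)/(1+m)$ controls how far $\I(U;V)$ can exceed
$\phi(r)$.

\begin{lemma}\label{lem:main}
Every pair $(U,V)$ of nonconstant $\{-1,1\}$-valued random variables with
correlation $r\ge0$ satisfies
\[
  \I(U;V)\le\phi(r)+r^2\,\frac{1-m}{1+m}.
\]
\end{lemma}

The lemma, \eqref{eq:slack} and $\phi'(t)\ge t$ yield
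Theorem~\ref{thm:main}:
\begin{equation}\label{eq:finish}
  \I(U;V)\le\phi(r)+r(\rho-r)
  \le\phi(r)+\int_r^\rho\phi'(t)\,dt=\phi(\rho).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix the marginals and let
$J(t):=\sum_{i=1}^4p_i(t)\log\big(p_i(t)/p_i(0)\big)$ for $0\le t\le m$, so
that $\I(U;V)=J(r)$. As $J$ and $\phi$ are continuous on $[0,m]$, it is
enough to treat $r<m$.

With $\alpha:=w+w^{-1}$ and $\beta:=m+m^{-1}$, set
\begin{align*}
  A(t)&:=(w+t)(w^{-1}+t)=1+\alpha t+t^2,\\
  B(t)&:=(m-t)(m^{-1}-t)=1-\beta t+t^2 .
\end{align*}
Differentiation gives $J'=\sigma\log(A/B)$ on $[0,m)$, and
$J(0)=J'(0)=0$. Expanding shows that $A'B-AB'=(\alpha+\beta)(1-t^2)$.
Also $\sigma(\alpha+\beta)=1$, because the entries of \eqref{eq:table} sum
to one. Thus
\begin{equation}\label{eq:second}
  J''(t)=\frac{1-t^2}{A(t)B(t)}.
\end{equation}
Since $\alpha\ge2$, we have $A(t)\ge(1+t)^2$, and so
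\[
  J''(t)-\phi''(t)\le\frac{(1-t)^2-B(t)}{(1-t^2)B(t)}
  =\frac{(1-m)^2\,t}{(1-t^2)(m-t)(1-mt)}.
\]
We insert this into Taylor's formula
$J(r)-\phi(r)=\int_0^r(r-t)\big(J''(t)-\phi''(t)\big)\,dt$ and bound the
three factors of the integrand separately, using $0\le t\le r<m\le1$:
\begin{align*}
  J(r)-\phi(r)
  &\le(1-m)^2\int_0^r\frac{r-t}{m-t}\cdot\frac{t}{1+t}
        \cdot\frac{1}{(1-t)(1-mt)}\,dt\\
  &\le(1-m)^2\int_0^r\frac{r}{m}\cdot\frac{m}{1+m}
        \cdot\frac{1}{(1-t)^2}\,dt\\
  &=r^2\,\frac{1-m}{1+m}\cdot\frac{1-m}{1-r}
   \ \le\ r^2\,\frac{1-m}{1+m}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition~\ref{pro:unique}}

If $f,g\in\{\chi_i,-\chi_i\}$, then both sides of \eqref{eq:main} equal
$\I(X_i;Y_i)$.

Conversely, suppose that equality holds. Since $\I(X;Y)>0$, neither
function is constant. The sign changes in Section~\ref{sec:proof} preserve
each set $\{\chi_i,-\chi_i\}$, so we may take $0<\rho<1$ and $r\ge0$. The
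second inequality in \eqref{eq:finish} is strict when $r<\rho$, and
therefore $r=\rho$. By the Cauchy--Schwarz inequality,
\[
  \rho^2=\Big(\sum_S\rho^{|S|}\hat u_S\hat v_S\Big)^2
  \le\sum_S\rho^{2|S|}\hat u_S^2 .
\]
As $\sum_S\hat u_S^2=1$, this forces $\hat u_S=0$ for $|S|\ge2$. Then
$\rho=r=\rho\sum_S\hat u_S\hat v_S$, so the unit vectors $u$ and $v$
coincide.

A linear form on $\{-1,1\}^n$ with at least two nonzero coefficients takes
at least three values: start at a maximizer and flip two such coordinates
in turn. But $u$ takes only two values, so $u=v=\pm\chi_i$ for some $i$.
Hence $f$ and $g$ are nonconstant Boolean functions of $x_i$ alone, that
is, $f,g\in\{\chi_i,-\chi_i\}$. \qed

\section{Discussion}

The simplification comes from the point at which $J$ and $\phi$ are
compared. In our notation, \cite{PPM} studies
$\phi(\rho)-J\big(\rho(1+m)/2\big)$ as a function of $\rho$. Its second
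derivative changes sign, which leads to the root count and to a separate
inequality at the endpoint. We compare $J$ and $\phi$ at the same argument.
The factorization \eqref{eq:second} then eliminates $w$ at once, and the
remaining error is absorbed by the loss of correlation in \eqref{eq:slack}.

The error term in Lemma~\ref{lem:main} cannot be dropped. For $b=1-a$,
$r=m$ and $a\to0$, one has $\I(U;V)\sim r^2$, whereas $\phi(r)\sim r^2/2$.
This is why the proof uses \eqref{eq:fourier} instead of the weaker maximal
correlation bound $r\le\rho$ of Witsenhausen \cite{Wit}.

\end{document}
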